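\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Groups in which all discrete subsets are closed]{Strong colorings yield topological groups in which all discrete subsets are closed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By a theorem of Reznichenko and Sipacheva, answering a question of Protasov, it is consistent that every countable non-discrete topological group has a non-closed discrete subset. We show in ZFC that this fails for uncountable groups. In fact, every uncountable Abelian group carries a non-discrete Hausdorff group topology in which all discrete subsets are closed, and there are hereditarily Lindel\"of examples of cardinality $\omega_1$. We also give arbitrarily large examples in which the property holds for all finite powers. The topologies are generated by homomorphisms that are read off from strong colorings.
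\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Juh\'asz and Shelah \cite{JS} call a point \emph{discretely untouchable} if it is not an accumulation point of any discrete subset. Topological groups are homogeneous, so the identity of a group is discretely untouchable exactly when all discrete subsets of the group are closed. (All topologies in this paper are Hausdorff.)

Non-discrete regular spaces in which all discrete subsets are closed exist in ZFC, and they can even be countable, see \cite{vD}. For groups the matter is more delicate. The classical example is Malykhin's maximal group topology on the countable Boolean group \cite{Ma}, obtained from Martin's Axiom. Protasov asked whether a countable example can be found in ZFC. Reznichenko and Sipacheva \cite{RS} proved that it cannot, in the paper that also settled the countable case of Arhangel'skii's problem on extremally disconnected groups.

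This leaves the question without the restriction on cardinality: is there in ZFC \emph{any} non-discrete topological group in which all discrete subsets are closed? To our knowledge, all previous examples require additional set-theoretic hypotheses. We answer the question affirmatively, with a group of cardinality $\omega_1$. By \cite{RS} this is the least cardinality for which a ZFC example is possible.

We begin with two simple results that indicate where to look. The untouchable points of \cite{JS} are found in subspaces of Cantor cubes. The following theorem of Protasov \cite{Pr}, whose short proof we include, shows that no subgroup of a Cantor cube can serve our purpose.

\begin{proposition}\label{pr:tb}
Every infinite totally bounded group $G$ has a non-closed discrete subset.
\end{proposition}

\begin{proof}
As $G$ is not discrete, we can choose symmetric open neighbourhoods $U_0\supset U_1\supset\cdots$ of the identity $e$ and points $x_n\in U_n\setminus U_{n+1}^3$. For $n<m$ the set $x_mU_{m+1}\subset U_{n+1}^2$ misses $x_nU_{n+1}$, so $\{x_m:m<\omega\}$ is discrete. For the same reason the open sets $x_n^{-1}U_{n+1}$ are pairwise disjoint. The set $D=\{x_n^{-1}x_m:n<m\}$ is covered by them and meets each of them in a discrete set, so $D$ is discrete. Clearly $e\notin D$. On the other hand, for every neighbourhood $U$ of $e$ some translate $gU$ contains two of the points $x_n$, and then $U^{-1}U$ meets $D$. Thus $e\in\overline D$.
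\end{proof}

We shall therefore replace the two-element factors of the Cantor cube by infinite discrete groups. These can be taken so large that a single coordinate separates all the points of a given small set.

\begin{proposition}\label{pr:crit}
Let $\lambda$ be an uncountable cardinal and $G$ a topological group of cardinality $\lambda$. Assume the following.
\begin{enumerate}
\item[(i)] For every $A\in[G]^{<\lambda}$ there is a continuous homomorphism from $G$ to a discrete group that is one-to-one on $A$.
\item[(ii)] Whenever $U_\xi$ is a neighbourhood of $x_\xi\in G$ for each $\xi<\lambda$, there are $\xi<\eta<\lambda$ with $x_\eta\in U_\xi$.
\end{enumerate}
Then the discrete subsets of $G$ are exactly its subsets of cardinality less than $\lambda$, and all of them are closed. In particular, $G$ is not discrete.
\end{proposition}

\begin{proof}
Let $A\in[G]^{<\lambda}$ and $x\in G$, and apply (i) to $A\cup\{x\}$. The fiber through $x$ of the resulting homomorphism is an open set that misses $A\setminus\{x\}$. So $A$ is closed and discrete. By (ii), no discrete subset has cardinality $\lambda$.
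\end{proof}

Condition (ii) says that $G$ has no right separated sequence of length $\lambda$; for $\lambda=\omega_1$ it means that $G$ is hereditarily Lindel\"of. To secure it we use the idea of \cite[Theorem 2.4]{JS}: a strong coloring can force a later point of a long sequence into a prescribed neighbourhood of an earlier one. Non-separable hereditarily Lindel\"of groups were obtained under additional hypotheses by, among others, Roitman \cite{Ro}, and in ZFC by Peng and Wu \cite{PW}. Our task is to achieve (i) at the same time.

\section{Main results}\label{main}

For sets of ordinals $a$ and $b$, we write $a(i)$ for the $i$th member of $a$, and $a<b$ if each member of $a$ is below each member of $b$. For a function $c$ defined on pairs of ordinals, we write $c(\alpha,\beta)$ for $c(\{\alpha,\beta\})$ when $\alpha<\beta$. Throughout this section $F$ is a countable, possibly finite, field and $V$ is the vector space of dimension $\omega$ over $F$, with the discrete topology.

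The colorings used in \cite{JS} realize every pattern on some rectangle $a\times b$. It is well known that under $\mathrm{MA}+\neg\mathrm{CH}$ no coloring of $[\omega_1]^2$ can do this, even for finite $a$ and $b$. In a vector space, however, it will be enough to control one linear combination of each row of the rectangle.

\begin{definition}\label{df:lin}
A coloring $c:[\omega_1]^2\to V$ is \emph{linearly strong} if the following holds for all positive integers $k,l$. Given uncountable families $\cA\subset[\omega_1]^k$ and $\cB\subset[\omega_1]^l$, each consisting of pairwise disjoint sets, non-zero scalars $s_0,\dots,s_{l-1}\in F$, and vectors $v_0,\dots,v_{k-1}\in V$, there are $a\in\cA$ and $b\in\cB$ such that $a<b$ and
$$\sum_{j<l}s_j\,c(a(i),b(j))=v_i\qquad\text{for all }i<k.$$
\end{definition}

We obtain such a coloring from Moore's oscillation map. All we need to know about it is the following ZFC result, \cite[Theorem 4.3]{Mo}.

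\begin{proposition}\label{pr:moore}
There is a map $\osc:[\omega_1]^2\to\omega$ with the following property. If $\cA\subset[\omega_1]^k$ and $\cB\subset[\omega_1]^l$ are uncountable families of pairwise disjoint sets and $N$ is a positive integer, then there are $a\in\cA$ and $b_0,\dots,b_{N-1}\in\cB$ such that, for all $m<N$, $i<k$ and $j<l$, we have $a<b_m$ and
$$\osc(a(i),b_m(j))=\osc(a(i),b_0(j))+m.$$
\end{proposition}

As in \cite{Mo}, we let $\osc$ drive independent rotations of the circle $\T=\mathbb R/\mathbb Z$, which we identify with $[0,1)$. The result will be composed with a function that oscillates wildly at a single point. This device comes from Peng and Wu \cite{PW}; our function is a discrete-valued counterpart of theirs.

There are only countably many continuous maps from the Cantor set $2^\omega$ to $V$. List them as $\langle w_n:n\ge1\rangle$, each one infinitely often, and define $\varphi:\T\times2^\omega\to V$ by
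$$\varphi(x,r)=\begin{cases}
w_n(r)&\text{if }\frac1{n+1}\le x<\frac1n,\\[2pt]
0&\text{if }x=0.
\end{cases}$$
Let $R$ be the union of the open intervals $(\frac1{n+1},\frac1n)$ for $n\ge1$. Then $\varphi$ is constant on a neighbourhood of each point of $R\times2^\omega$.

\begin{lemma}\label{lm:step}
Let $l\ge1$. For $j<l$ let $t_j\in\T$ and $s_j\in F\setminus\{0\}$, and let $\rho_j\in 2^\omega$ be pairwise distinct. Then for every $v\in V$ the set of those $x\in\T$ that satisfy
$$x+t_j\in R\ \text{ for all }j<l\qquad\text{and}\qquad\sum_{j<l}s_j\,\varphi(x+t_j,\rho_j)=v$$
is open and non-empty.
\end{lemma}

\begin{proof}
The set is open because $R$ is open and $\varphi$ is locally constant on $R\times2^\omega$. To see that it is non-empty we may assume, after a rotation, that $t_0=0$. Put $J=\{j<l:t_j\ne0\}$. For $j\in J$, the point $t_j$ belongs to one of the intervals $[\frac1{n+1},\frac1n)$. So there is an $\varepsilon\in(0,1)$ such that, for each $j\in J$, the arc $t_j+(0,\varepsilon)$ lies in a single component of $R$. Consequently the vector
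$$u=\sum_{j\in J}s_j\,\varphi(x+t_j,\rho_j)$$
is the same for all $x\in(0,\varepsilon)$.

Since the points $\rho_j$ are distinct, there is a continuous $w:2^\omega\to V$ with $w(\rho_0)=s_0^{-1}(v-u)$ and $w(\rho_j)=0$ for $0<j<l$. Choose $n$ with $w_n=w$ and $\frac1n<\varepsilon$, and take any $x\in(\frac1{n+1},\frac1n)$. Then $x+t_j\in R$ for all $j<l$, and
$$\sum_{j<l}s_j\,\varphi(x+t_j,\rho_j)=u+\sum_{j\notin J}s_j\,w(\rho_j)=u+(v-u)=v.\qedhere$$
\end{proof}

\begin{theorem}\label{tm:col}
There is a linearly strong coloring $c:[\omega_1]^2\to V$.
\end{theorem}

\begin{proof}
Fix distinct points $r_\beta\in2^\omega$ for $\beta<\omega_1$. Fix also distinct reals $z_\alpha\in(0,1)$ for $\alpha<\omega_1$ that, together with $1$, are linearly independent over $\mathbb Q$, and regard them as members of $\T$. For $\alpha<\beta$ put
$$c(\alpha,\beta)=\varphi\big(\osc(\alpha,\beta)\cdot z_\alpha,\ r_\beta\big).$$
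Let $\cA$, $\cB$, $s_j$ and $v_i$ be as in Definition \ref{df:lin}. For $a\in\cA$ and $b\in\cB$ we write
$$z_a=\langle z_{a(i)}:i<k\rangle\in\T^k,\qquad r_b=\langle r_{b(j)}:j<l\rangle\in(2^\omega)^l.$$
The space $\T^k$ is second countable, so there is $a^*\in\cA$ such that every neighbourhood of $\zeta=z_{a^*}$ contains $z_a$ for uncountably many $a\in\cA$. Likewise, there is $b^*\in\cB$ such that every neighbourhood of $\rho=r_{b^*}$ contains $r_b$ for uncountably many $b\in\cB$. The coordinates $\rho_j$ of $\rho$ are distinct, and by Kronecker's theorem the set $\{m\zeta:m<\omega\}$ is dense in $\T^k$.

Consider any matrix $t=\langle t_{ij}\rangle\in\T^{k\times l}$. For each $i<k$, Lemma \ref{lm:step}, applied to the $i$th row of $t$ and the vector $v_i$, yields a non-empty open subset of $\T$. The product of these $k$ sets contains $m(t)\zeta$ for some $m(t)<\omega$. That is, $m(t)\zeta_i+t_{ij}\in R$ for all $i,j$, and
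$$\sum_{j<l}s_j\,\varphi\big(m(t)\zeta_i+t_{ij},\,\rho_j\big)=v_i\qquad\text{for all }i<k.$$
As $\varphi$ is locally constant on $R\times2^\omega$, there are open neighbourhoods $O_t$ of $t$, $P_t$ of $\zeta$ and $Q_t$ of $\rho$ such that
\begin{equation}\label{eq:stable}
\sum_{j<l}s_j\,\varphi\big(m(t)\zeta'_i+t'_{ij},\,\rho'_j\big)=v_i\qquad\text{for all }i<k
\end{equation}
whenever $t'\in O_t$, $\zeta'\in P_t$ and $\rho'\in Q_t$.

By compactness there is a finite set $E\subset\T^{k\times l}$ such that the sets $O_t$ with $t\in E$ cover $\T^{k\times l}$. Take $N>\max\{m(t):t\in E\}$. By the choice of $\zeta$ and $\rho$, the families
$$\cA'=\Big\{a\in\cA:z_a\in\bigcap_{t\in E}P_t\Big\},\qquad \cB'=\Big\{b\in\cB:r_b\in\bigcap_{t\in E}Q_t\Big\}$$
are uncountable. Apply Proposition \ref{pr:moore} to $\cA'$, $\cB'$ and $N$ to get $a\in\cA'$ and $b_0,\dots,b_{N-1}\in\cB'$. Define $t'\in\T^{k\times l}$ by
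$$t'_{ij}=\osc(a(i),b_0(j))\cdot z_{a(i)},$$
pick $t\in E$ with $t'\in O_t$, and let $b=b_{m(t)}$. Then $a<b$, and for all $i<k$ and $j<l$ we have
$$c(a(i),b(j))=\varphi\big(m(t)z_{a(i)}+t'_{ij},\ r_{b(j)}\big).$$
So \eqref{eq:stable}, with $\zeta'=z_a$ and $\rho'=r_b$, shows that $a$ and $b$ are as required.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{tm:main}
For every countable field $F$, the vector space $G$ of dimension $\omega_1$ over $F$ carries a hereditarily Lindel\"of group topology in which every countable set is closed. This topology is not discrete, and all its discrete subsets are closed.
\end{theorem}

\begin{proof}
Let $\{e_\beta:\beta<\omega_1\}$ be a basis of $G$, let $G_\alpha$ be the span of $\{e_\beta:\beta\le\alpha\}$, and let $c$ be a linearly strong coloring. For each $\alpha<\omega_1$ choose a linear map $h_\alpha:G\to V$ such that
$$h_\alpha\text{ is one-to-one on }G_\alpha\qquad\text{and}\qquad h_\alpha(e_\beta)=c(\alpha,\beta)\ \text{ for all }\beta>\alpha.$$
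This is possible because $G_\alpha$ has countable dimension. Give $G$ the coarsest topology that makes every $h_\alpha$ continuous. It is a group topology, and the subgroups
$$N_a=\bigcap_{\alpha\in a}\ker h_\alpha,\qquad a\in[\omega_1]^{<\omega},$$
form a base at $0$. Each countable subset of $G$ lies in some $G_\alpha$. Hence $G$ is Hausdorff and satisfies condition (i) of Proposition \ref{pr:crit} with $\lambda=\omega_1$. It remains to verify condition (ii).

So let $U_\xi$ be a neighbourhood of $x_\xi$ for $\xi<\omega_1$. Choose finite sets $A_\xi\subset\omega_1$ such that $x_\xi+N_{A_\xi}\subset U_\xi$ and $x_\xi$ is in the span of $\{e_\beta:\beta\in A_\xi\}$. By the $\Delta$-system lemma, after passing to a subsequence we may assume that $A_\xi=d\cup a_\xi$, where the sets $a_\xi$ have the same size $k$ and $d<a_\xi<a_\eta$ whenever $\xi<\eta$.

Both $F$ and $V$ are countable. Therefore, after thinning out again, we may assume that there are a vector $y$ in the span of $\{e_\beta:\beta\in d\}$, a set $J\subset k$, and non-zero scalars $s_j$ for $j\in J$, such that
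$$x_\xi=y+\sum_{j\in J}s_j\,e_{a_\xi(j)}\qquad\text{for all }\xi,$$
and moreover
\begin{enumerate}
\item[(a)] for each $\alpha\in d$, the vector $h_\alpha(x_\xi)$ does not depend on $\xi$;
\item[(b)] for each $i<k$, the vector $v_i=h_{a_\xi(i)}(x_\xi-y)$ does not depend on $\xi$.
\end{enumerate}
If $J=\emptyset$ then the points $x_\xi$ coincide and we are done. Otherwise, put $b_\xi=\{a_\xi(j):j\in J\}$ and split $\omega_1$ into two uncountable sets $I_0$ and $I_1$. Applying Definition \ref{df:lin} to the families $\{a_\xi:\xi\in I_0\}$ and $\{b_\eta:\eta\in I_1\}$, we find $\xi\in I_0$ and $\eta\in I_1$ with $a_\xi<b_\eta$ and
$$\sum_{j\in J}s_j\,c(a_\xi(i),a_\eta(j))=v_i\qquad\text{for all }i<k.$$
Since $\xi\ne\eta$ and $a_\xi<b_\eta\subset a_\eta$, we must have $\xi<\eta$.

For $\alpha=a_\xi(i)$, the left-hand side of the last equation is $h_\alpha(x_\eta-y)$, and by (b) its right-hand side is $h_\alpha(x_\xi-y)$. Together with (a), this gives $h_\alpha(x_\eta)=h_\alpha(x_\xi)$ for every $\alpha\in A_\xi$. Hence $x_\eta\in x_\xi+N_{A_\xi}\subset U_\xi$, and (ii) is proved.
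\end{proof}

The freedom in the choice of the field shows that, among Abelian groups, there is no algebraic obstruction at all.

\begin{corollary}\label{co:ab}
Every uncountable Abelian group $A$ carries a non-discrete group topology in which all discrete subsets are closed.
\end{corollary}

\begin{proof}
The cardinality of an uncountable Abelian group is the sum of its torsion-free rank and its $p$-ranks, so one of these ranks is uncountable. Thus $A$ has a subgroup $H$ that is the direct sum of $\omega_1$ copies either of $\mathbb Z$ or of $\mathbb Z/p\mathbb Z$ for a prime $p$. Embed $H$ in the group of Theorem \ref{tm:main}, taking $F=\mathbb Q$ in the first case and $F=\mathbb Z/p\mathbb Z$ in the second. In the inherited topology $H$ is not discrete, because it is uncountable and Lindel\"of, and all its discrete subsets are closed.

Now extend this to a group topology on $A$ by declaring $H$ open. Then $A$ is the topological sum of the cosets of $H$. A discrete subset of $A$ meets each coset in a closed set, and so it is closed.
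\end{proof}

The theorem of \cite{RS} mentioned in the introduction says that a countable non-discrete group has a non-closed discrete subset unless the neighbourhood filter of its identity is rapid. By Miller \cite{Mi}, there are no rapid filters in Laver's model. So Corollary \ref{co:ab} is the best that ZFC can prove.

\begin{corollary}\label{co:iff}
If there are no rapid filters, then an Abelian group carries a non-discrete group topology with all discrete subsets closed if and only if it is uncountable.
\end{corollary}

A space is called \emph{nodec} if all its nowhere dense subsets are closed. In the absence of isolated points this implies that all discrete subsets are closed, so one may ask whether our groups can be made nodec. For Theorem \ref{tm:main} this cannot be done in ZFC. Indeed, the nowhere dense subsets of a Lindel\"of nodec space are closed and discrete, hence countable. The group would then be a Luzin space, and Kunen \cite{Ku} proved that there are none under $\mathrm{MA}+\neg\mathrm{CH}$. Our results do not decide the following question.

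\begin{problem}
Is there in ZFC a non-discrete nodec topological group?
\end{problem}

\section{Large examples}\label{large}

At larger cardinals, ZFC provides colorings that realize every pattern. With these we can dispense with commutativity and treat all finite powers at once.

Recall that $\pr_0(\lambda,\lambda,\lambda,\kappa^+)$ asserts the existence of a coloring $c:[\lambda]^2\to\lambda$ with the following property. For every ordinal $\theta<\kappa^+$, every map $H:\theta\times\theta\to\lambda$, and every sequence $\langle a_\xi:\xi<\lambda\rangle$ of pairwise disjoint subsets of $\lambda$ of order type $\theta$, there are $\xi<\eta$ such that
$$c(\{a_\xi(i),a_\eta(j)\})=H(i,j)\qquad\text{for all }i,j<\theta.$$
Shelah proved that this holds for every infinite cardinal $\kappa$ and $\lambda=(2^\kappa)^{++}+\omega_4$; see \cite[III, 4.5(3) and 4.6C(5)]{Sh} and \cite[Proposition 2.2]{JS}.

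\begin{theorem}\label{tm:large}
Let $\kappa$ be an infinite cardinal, let $\lambda=(2^\kappa)^{++}+\omega_4$, and let $G$ be the free group on $\lambda$ generators in a non-trivial variety of groups. Then $G$ carries a non-discrete group topology such that
\begin{enumerate}
\item any intersection of $\kappa$ many open sets is open;
\item for every $n\ge1$, the discrete subsets of $G^n$ are exactly its subsets of cardinality less than $\lambda$, and all of them are closed.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\lambda=\mu^+$, where $\mu=(2^\kappa)^++\omega_3$ satisfies $\mu^\kappa=\mu$. Let $c$ witness $\pr_0(\lambda,\lambda,\lambda,\kappa^+)$. For $\alpha<\lambda$ choose a map $q_\alpha:\lambda\to\alpha+1$ with $q_\alpha[\mu]=\alpha+1$, and define $p_\alpha:\lambda\to\alpha+1$ by
$$p_\alpha(\beta)=\begin{cases}
\beta&\text{if }\beta\le\alpha,\\
q_\alpha(c(\alpha,\beta))&\text{if }\beta>\alpha.
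\end{cases}$$
Let $e_\beta$, for $\beta<\lambda$, be the free generators of $G$, and let $h_\alpha$ be the endomorphism of $G$ with $h_\alpha(e_\beta)=e_{p_\alpha(\beta)}$. The normal subgroups
$$N_a=\bigcap_{\alpha\in a}\ker h_\alpha,\qquad a\in[\lambda]^{\le\kappa},$$
form a base at the identity for a group topology that satisfies (1).

Fix $n\ge1$ and let $h_\alpha$ act on $G^n$ coordinatewise. It has open kernel, and every subset of $G^n$ of cardinality less than $\lambda$ is fixed pointwise by some $h_\alpha$. So $G^n$ is Hausdorff and satisfies condition (i) of Proposition \ref{pr:crit}. Once more it suffices to check (ii).

Let $U_\xi$ be a neighbourhood of $x_\xi\in G^n$ for $\xi<\lambda$. Choose $A_\xi\in[\lambda]^{\le\kappa}$ such that $x_\xi\cdot(N_{A_\xi})^n\subset U_\xi$ and the coordinates of $x_\xi$ are words in the generators $e_\beta$ with $\beta\in A_\xi$. Since $\mu^\kappa=\mu$, the $\Delta$-system lemma applies. So we may assume that $A_\xi=d\cup a_\xi$, where the sets $a_\xi$ have the same order type $\theta<\kappa^+$ and $d<a_\xi<a_\eta$ whenever $\xi<\eta$. Let $\pi_{\xi\eta}:A_\xi\to A_\eta$ be the order isomorphism; it is the identity on $d$. Using $\mu^\kappa=\mu$ again, we may thin out the sequence so that
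\begin{enumerate}
\item[(a)] $x_\eta$ results from $x_\xi$ by substituting $e_{\pi_{\xi\eta}(\beta)}$ for each $e_\beta$;
\item[(b)] for $\alpha\in d$ and $j<\theta$, the ordinal $p_\alpha(a_\xi(j))$ does not depend on $\xi$;
\item[(c)] there is a single map $H:\theta\times\theta\to\mu$ with
$$p_{a_\xi(i)}(a_\xi(j))=q_{a_\xi(i)}(H(i,j))\qquad\text{for all }\xi\text{ and all }i,j<\theta.$$
\end{enumerate}
If $\theta=0$ then the points $x_\xi$ coincide by (a). Otherwise, take $\xi<\eta$ such that $c(a_\xi(i),a_\eta(j))=H(i,j)$ for all $i,j<\theta$. We claim that
$$p_\alpha(\pi_{\xi\eta}(\beta))=p_\alpha(\beta)\qquad\text{for all }\alpha,\beta\in A_\xi.$$
This is trivial if $\beta\in d$, and it follows from (b) if $\alpha\in d$ and $\beta\in a_\xi$. If $\alpha=a_\xi(i)$ and $\beta=a_\xi(j)$, then $\pi_{\xi\eta}(\beta)=a_\eta(j)>\alpha$, so the left-hand side is $q_\alpha(H(i,j))$, which equals $p_\alpha(\beta)$ by (c).

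By (a), the claim implies $h_\alpha(x_\eta)=h_\alpha(x_\xi)$ for every $\alpha\in A_\xi$. Therefore $x_\eta\in U_\xi$, as required.
\end{proof}

The linear combinations of Section \ref{main} give control of one element of the group at a time, and that argument does not extend to pairs. This suggests a last question.

\begin{problem}
Is there in ZFC a non-discrete topological group $G$ of cardinality $\omega_1$ such that all discrete subsets of $G\times G$ are closed?
\end{problem}

\end{document}
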